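# Tight Approximation Bounds for Public Signaling in Bayesian Ad Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well *revenue-maximizing public signaling* can be approximated in VCG ad auctions with $n$ bidders, $m$ slots, and $d$ states of nature. Bacchiocchi, Castiglioni, Marchesi, Romano, and Gatti proved that the problem has no PTAS unless $\mathsf P=\mathsf{NP}$. We show that *every* constant factor is $\mathsf{NP}$-hard to achieve, even with *known valuations*. In that setting, the best polynomial-time ratio is $\Theta(\log m)$, unless $\mathsf{NP}$ has quasi-polynomial-time algorithms. With *random valuations*, the best ratio is $\Theta(\log d)$, unless $\mathsf{NP}$ has randomized quasi-polynomial-time algorithms. This last lower bound already holds for second-price auctions, and it is matched by one explicit signaling scheme that depends on nothing but $d$.

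## 1 Introduction

An advertising platform usually knows more about a user than the advertisers do, and what it discloses affects what it earns. Detailed information raises the bids of well-matched advertisers, but it may leave them without competitors. Following the *Bayesian persuasion* model [Kamenica and Gentzkow, 2011], the platform can manage this trade-off by committing to a randomized rule for announcing information.

Bacchiocchi et al. [2022] introduced the problem of computing the best public rule for a VCG auction with several slots. Their general result excludes approximation within some constant close to one. Their algorithms concern special cases: few slots, few states, single-minded bidders, or valuations bounded away from zero. This leaves open which guarantee is possible on arbitrary instances. We settle this question up to constant factors.

### 1.1 Original Contributions

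We first strengthen Theorem 1 of Bacchiocchi et al. [2022]. With known valuations, no constant ratio is achievable unless $\mathsf P=\mathsf{NP}$. Moreover, no ratio $o(\log n)$, and hence no ratio $o(\log m)$, is achievable unless $\mathsf{NP}$ has quasi-polynomial-time algorithms (Theorem 1). We match this bound with a deterministic $O(\log(m+1))$-approximation for arbitrary click through rates (Theorem 2).

We then turn to random valuations. We give a scheme with at most $4d^2$ signals that is an $O(\log d)$-approximation simultaneously for all priors, valuations, and click through rates (Theorem 3). Under a randomized quasi-polynomial-time assumption, no efficient algorithm improves this ratio by more than a constant factor, even with one slot and an explicitly given distribution (Theorem 4).

The logarithmic lower bounds rely on assumptions stronger than $\mathsf P\ne\mathsf{NP}$, and we do not optimize constants. Complete proofs appear in the Supplementary Material.

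### 1.2 Related Works

The closest work is that of Bacchiocchi et al. [2022]. We know of no later improvement of their hardness result, and of no earlier logarithmic approximation for the general problem.

For second-price auctions, Emek et al. [2014] and Bro Miltersen and Sheffet [2012] solve the known valuations case by linear programming. The latter compare revenue with the welfare left after deleting one bidder, a benchmark that our relaxation extends. With random valuations, Emek et al. prove that exact optimization is $\mathsf{NP}$-hard, and Cheng et al. [2015] give an *additive* PTAS, which Bacchiocchi et al. extend to fixed $m$. Theorem 4 shows that these schemes have no multiplicative counterpart.

Our proofs borrow several ideas. Tests of geometrically growing size were used to prove hardness of unique coverage by Demaine et al. [2008] and Guruswami and Lee [2017]. Permuting colors to partition the answers of a two-prover game follows Feige et al. [2002] and Chuzhoy et al. [2018]. Composing a game with a sampler is akin to fortification [Moshkovitz, 2014]. Fixing coordinates until a distribution becomes dense is a technique of Göös et al. [2016]. Finally, our relaxation, and the way we separate over it, are modeled on the knapsack-cover method of Carr et al. [2000].

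## 2 Preliminaries

We use the model of Bacchiocchi et al. [2022]. There are bidders $\mathcal N=[n]$ and $m\le n$ slots, with click through rates $1\ge\lambda_1\ge\dots\ge\lambda_m\ge\lambda_{m+1}=0$. A state is drawn from a prior $\mu$ on a set $\Theta$ of size $d$, which w.l.o.g. has full support. Bidder $i$ has a valuation vector $v_i\in[0,1]^\Theta$, and these vectors form the matrix $V$. Under a posterior $\xi$, bidder $i$ bids $\xi^\top v_i$.

For $x\in\mathbb R_+^\Theta$, let $b_k(x)$ be the $k$-th largest of the numbers $x^\top v_i$. The VCG revenue is
$$\mathrm{Rev}(V,x)=\sum_{k\in K}c_k\,b_k(x),\qquad c_k:=(k-1)(\lambda_{k-1}-\lambda_k),$$
where $K$ consists of the indices $2\le k\le\min\{m+1,n\}$ with $c_k>0$. This function is monotone and positively homogeneous in $x$, and it is at most $m$ on posteriors.

**Representing Signaling Schemes.** A scheme sends a public signal $s$ with probability $\phi_\theta(s)$ in state $\theta$. We identify it with the vectors $x_s(\theta)=\mu_\theta\phi_\theta(s)$. They sum to $\mu$, and the scheme earns $\sum_s\mathrm{Rev}(V,x_s)$.

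Suppose that $X\ge0$ is a finitely supported random vector with $\mathbb E X\le\nu\mu$. The vectors $\Pr[X=x]\,x/\nu$, together with the remainder $\mu-\mathbb EX/\nu$, form a scheme with revenue at least
$$\mathbb E\,\mathrm{Rev}(V,X)/\nu. \tag{1}$$

**Computational Problems.** In the *known valuations* (KV) setting, $V$ is part of the input. In the *random valuations* (RV) setting, $V$ is drawn independently of the state from a distribution $\mathcal V$, and revenue is averaged over $V$. The optimal revenue is $OPT$. An *$\alpha$-approximation* is a polynomial-time algorithm that outputs a scheme with revenue at least $OPT/\alpha$. A randomized one must do so with probability at least $2/3$. Our lower bounds hold even if this guarantee is required only for large values of the parameter appearing in $\alpha$.

**Known Tools.** Let $\Gamma=([N],E)$ be a 5-regular graph. In the *$j$-fold game*, one player receives $j$ independent uniform edges and gives the two endpoints of each edge distinct colors from $[3]$. The other player receives a random endpoint of each edge and colors it. They win if they agree on all $j$ of these endpoints. Private randomness does not increase the maximum winning probability, called the value. The next fact combines Proposition 15 of Feige et al. [2002] with the parallel repetition theorem [Raz, 1998]; see also Section 2 of Chuzhoy et al. [2018].

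**Fact 1.** *For some constant $\kappa>0$, it is $\mathsf{NP}$-hard to distinguish YES instances, in which $\Gamma$ is 3-colorable, from NO instances, in which the $j$-fold game has value at most $4^{-\kappa j}$ for every $j\ge0$.*

We also need strong averaging samplers [Xun and Zuckerman, 2025, Theorem 1].

**Fact 2.** *For all $\ell\in\mathbb N$ and $0<\delta<\varepsilon<1$, there are $g=\mathrm{poly}(1/\varepsilon,\log(1/\delta))$ and an efficient map from $O(\ell+\log(1/\delta))$ random bits to $Z_1,\dots,Z_g\in\{0,1\}^\ell$ such that, for all $f_1,\dots,f_g:\{0,1\}^\ell\to[0,1]$,*
$$\Pr\Big[\tfrac1g\textstyle\sum_i\big(f_i(Z_i)-\mathbb Ef_i\big)>\varepsilon\Big]\le\delta.$$

Unless stated otherwise, random choices from finite sets are uniform.

## 3 A Logarithmic Inapproximability Result

**Theorem 1.** *The following hold in the KV setting, even if the prior is uniform and all click through rates equal one.*

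1. *For every constant $\alpha$, there is no $\alpha$-approximation unless $\mathsf P=\mathsf{NP}$.*
2. *For some constant $c>0$, there is no $(c\log n)$-approximation, and hence no $(c\log m)$-approximation, unless $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{\mathrm{polylog}\,N})$.*

Each bidder in the reduction values the states at $L$ different scales. A 3-coloring yields posteriors under which many bidders collect value from all $L$ scales. In a NO instance, too few bidders collect more than a constant number of scales' worth. We first describe the underlying game.

**Definition 1 (System).** A *system* over $\Gamma$ consists of a multiset $W$ of $r\times g$ arrays of edges and a nonempty set $\mathcal J\subseteq[g]^r$. We require that, for each $J=(i_1,\dots,i_r)\in\mathcal J$ and random $w\in W$, the tuple $(w_{1,i_1},\dots,w_{r,i_r})$ is uniform on $E^r$.

Let $U:=\mathcal J\times[N]^r$. An array $w$ and an element $u=(J,z)\in U$ are *neighbors*, written $w\sim u$, if $z_l$ is an endpoint of $w_{l,i_l}$ for every $l$. Repeated elements of $W$ are treated as distinct. Since $\Gamma$ is regular, this bipartite graph on $W$ and $U$ is biregular.

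A *label* $\beta$ of $w$ chooses, for each entry separately, one of the six proper colorings of that edge. For $u=(J,z)\sim w$, let $\pi_{w,u}(\beta)\in[3]^r$ list the colors that $\beta$ gives to $z_l$ in entry $(l,i_l)$, for $l\in[r]$. For $\Lambda\subseteq U\times[3]^r$, define
$$\mathrm{agr}_\Lambda(w):=\max_\beta\Pr_{u\sim w}\big[(u,\pi_{w,u}(\beta))\in\Lambda\big].$$
The soundness property that we need, for a threshold $M$, is
$$\Pr_{w\in W}\big[\mathrm{agr}_\Lambda(w)>1/L\big]\le\frac1{LM}. \tag{2}$$
Throughout, $L_N:=\lceil\log N\log\log N\rceil$.

**Lemma 1.** *Let $L\ge2$ be either a constant integer or $L_N$. One can construct a system with $r=O(\log L)$ such that, if $\Gamma$ is a NO instance, (2) holds with $M=16L2^L3^r$ for every $\Lambda$ with $|\Lambda|\le|U|$. For constant $L$, we have $g=O(1)$ and the construction takes polynomial time. For $L=L_N$, we have $g=\mathrm{poly}(L)$, while $|W|$, $|U|$, and the running time are $2^{O(L)}$.*

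Next, we turn any system into states and valuations. The states are the pairs $(w,\beta)$, so that $d=|W|6^{rg}$, and the prior is uniform.

Let $D$ be the degree of the elements of $U$, and let $p$ be the least prime with $p\ge\max\{D,2^{L+1},2\cdot3^r\}$. For each $u$, fix a map $\psi_u$ from $\mathbb F_p$ to the neighbors of $u$ whose fibers have size at most $\lceil p/D\rceil\le2p/D$. Given $u\in U$, $\omega=(\omega_0,\omega_1)\in\mathbb F_p^2$, and $a\in[3]^r$, put $w_t:=\psi_u(\omega_0+t\omega_1)$ and define
$$v_{u,\omega,a}(w,\beta):=\frac1L\sum_{j=1}^L2^{-j}\sum_{t=2^j}^{2^{j+1}-1}\mathbf 1\{w_t=w,\ \pi_{w,u}(\beta)=a\}\in[0,1]. \tag{3}$$

**Lemma 2.** *If $\Gamma$ is a YES instance, there is a signaling scheme with the following property. For each induced posterior $\xi$, some map $A:U\to[3]^r$ satisfies $\xi^\top v_{u,\omega,A(u)}=1/|W|$ for all $u$ and $\omega$.*

To analyze an arbitrary posterior $\xi$, we use the rescaled bids $Y_{u,\omega,a}:=L|W|\,\xi^\top v_{u,\omega,a}$ and the rescaled masses
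$$h(w):=|W|\sum_\beta\xi(w,\beta),\qquad y_{u,a}(w):=|W|\sum_{\beta:\,\pi_{w,u}(\beta)=a}\xi(w,\beta).$$
We also set
$$\bar h_u:=\mathbb E_{w\sim u}\,h(w),\qquad \bar y_{u,a}:=\mathbb E_{w\sim u}\big[y_{u,a}(w)\mathbf 1\{h(w)\le M\}\big].$$
Notice that $\sum_ay_{u,a}(w)=h(w)$ and that, by biregularity, $\mathbb E_u\bar h_u=\mathbb E_wh(w)=1$.

**Lemma 3.** *For every system, posterior $\xi$, and $M>0$:*

1. *if $\Lambda$ satisfies (2), then $\frac1{|U|}\sum_{(u,a)\in\Lambda}\bar y_{u,a}\le2/L$;*
2. *if $\bar h_u\le M/(4L2^L)$, $\tau>0$, and $\tau\ge4L\bar y_{u,a}$, then $\Pr_\omega[Y_{u,\omega,a}>2\tau]\le\frac8\tau\,\mathbb E_{w\sim u}\,y_{u,a}(w)$.*

The second bound improves on Markov's inequality by a factor of order $L$. This is the source of the gap in Theorem 1.

## 4 KV Setting: A Matching Algorithm

Both of our positive results multiply masses by heavy-tailed random factors. Let $\mathcal I$ be a set of *items*, numbered $1,\dots,|\mathcal I|$, and let $p\ge|\mathcal I|$ be prime. For $s=(s_0,s_1)\in\mathbb F_p^2$, the *rank* of item $e$ is the number $\rho_e(s)\in[p]$ congruent to $s_0+es_1$. For random $s$, the ranks are uniform and pairwise independent. We write $\mathrm{top}_\ell$ for the sum of the $\ell$ largest members of a family of numbers.

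**Lemma 4.** *Let $R\subseteq\mathcal N$, let $1\le\ell\le|R|$ be an integer, and let $\tau>0$. Suppose that numbers $q_e,a_{ie}\ge0$ satisfy*
$$\sum_eq_ea_{ie}\le\tau\quad\forall i\in R,\qquad\sum_eq_e\,\mathrm{top}_\ell(a_{ie}:i\in R)\ge9\ell\tau.$$
*Put $z_e:=q_ep/\rho_e$. With probability at least $1/5$, at least $\ell$ bidders $i\in R$ have an item $e$ with $a_{ie}z_e\ge\tau$.*

The cost of the multipliers is logarithmic in their range. To confine this range to $\mathrm{poly}(m)$, we let a linear program choose the magnitudes at which each state is used.

Fix a guess $G>0$ for $OPT$. The items are the pairs $e=(\theta,h)$ with $h\in\{\mu_\theta,2\mu_\theta,\dots,2^{j^*}\mu_\theta\}$. Here $j^*\ge0$ is the least integer such that $2^{j^*}\mu_\theta v_i(\theta)\ge G/c_k$ whenever $v_i(\theta)>0$ and $k\in K$. Put $a^k_{ie}:=\min\{hv_i(\theta),G/c_k\}$.

Let $P(G)$ be the polytope in the variables $q_e\ge0$ and $t_k\in[0,G/c_k]$ defined by
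$$\sum_hh\,q_{(\theta,h)}\le3\mu_\theta\ \ \forall\theta\in\Theta,\qquad\sum_eq_e\le m+2,\qquad\sum_{k\in K}c_kt_k\ge G, \tag{4}$$
and, for all $k\in K$ and $C\subseteq\mathcal N$ with $|C|<k$,
$$\sum_eq_e\,\mathrm{top}_{k-|C|}(a^k_{ie}:i\notin C)\ge(k-|C|)\,t_k. \tag{5}$$
Constraints (5) express that at least $k-|C|$ of the $k$ highest bidders lie outside $C$.

**Lemma 5.** *If $0<G\le OPT$, then $P(G)$ is nonempty.*

There are exponentially many constraints (5), but rounding a given point needs only one of them for each $k$. The ellipsoid method therefore finds a point that can be rounded, which gives the following result.

**Theorem 2.** *In the KV setting, there is a deterministic $\alpha$-approximation with $\alpha=600\big(2+\ln(20m(m+2))\big)=O(\log(m+1))$.*

## 5 RV Setting

### 5.1 A Scheme Independent of the Valuations

Take the states as items, pick a prime $p\in[d,2d]$, and let $H_p:=\sum_{j=1}^p1/j$. The signals are the elements $s\in\mathbb F_p^2$, and
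$$\phi_\theta(s):=\frac1{p\,H_p\,\rho_\theta(s)}. \tag{6}$$
In other words, the mechanism draws $j\in[p]$ with probability proportional to $1/j$ and announces a random non-vertical line through the point $(\theta,j)$.

**Theorem 3.** *For all priors, click through rates, and matrices $V$, scheme (6) earns at least a fraction $1/(45H_p)$ of the KV optimum for $V$. In particular, it is a $45(1+\ln(2d))$-approximation in the RV setting, and it uses no samples from $\mathcal V$.*

### 5.2 Tightness for Second-Price Auctions

The system of Lemma 1 has too many labels to give a bound that is tight in $d$. With random valuations, however, it suffices to have (2) for the sets $\Lambda_A:=\{(u,A(u)):u\in U\}$. This weaker property can be obtained with arrays of only $O(L)$ entries.

**Lemma 6.** *Let $L=L_N$, with $N$ large. In randomized time $2^{O(L)}$, one can construct a system with $r=O(\log L)$, $rg=\Theta(L)$, and $|W|,|U|\le2^{O(L)}$ that has the following property. If $\Gamma$ is a NO instance, then with probability at least $0.9$, (2) holds with $M=4L2^L|U|$ for all the sets $\Lambda_A$ with $A:U\to[3]^r$.*

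**Theorem 4.** *For some constant $c>0$, the RV setting admits no randomized $(c\log d)$-approximation unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(N^{O(\log\log N)})$. This holds even if $m=1$, $n=\mathrm{polylog}\,d$, and $\mathcal V$ is given explicitly.*

Thus, under this assumption, Theorem 2 does not extend to random valuations.

# Supplementary Material

### Proof of Theorem 1

Take the system and the threshold $M$ of Lemma 1. Create one bidder for each triple $(u,\omega,a)$, with valuation (3). Let $k:=|U|p^2$, so that $n=3^rk$. There are $m=k-1$ slots, each with click through rate one. Hence $\mathrm{Rev}(V,\xi)=m\,b_k(\xi)$.

**Completeness.** In a YES instance, every posterior of the scheme in Lemma 2 has $k$ bids equal to $1/|W|$. Thus $OPT\ge m/|W|$.

**Soundness.** In a NO instance, fix any posterior. We count the bidders with $Y_{u,\omega,a}>64$, in three groups.

- By Markov's inequality, the fraction of $u$ with $\bar h_u>M/(4L2^L)=4\cdot3^r$ is at most $1/(4\cdot3^r)$. These $u$ account for at most $k/4$ bidders.
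- At most $|U|/4$ pairs $(u,a)$ have $\bar y_{u,a}>8/L$. Otherwise, a set $\Lambda$ of such pairs with $|U|/4<|\Lambda|\le|U|$ would contradict Lemma 3(1). These pairs account for at most $k/4$ bidders.
- For all remaining pairs, Lemma 3(2) applies with $\tau=32$. They contribute at most $p^2\sum_u\bar h_u/4=k/4$ bidders with $Y_{u,\omega,a}>64$.

The total is less than $k$. Hence $b_k(\xi)\le64/(L|W|)$ for every posterior, and $OPT\le64m/(L|W|)$.

Any approximation with ratio less than $L/64$ therefore distinguishes the two cases of Fact 1, since the revenue of its output can be computed. For constant $L$, the instance is built in polynomial time, which proves the first claim. For $L=L_N$, we have $p\le2^{O(L)}$, so $\log n=O(L)$. Moreover, $d$ and the construction time are $2^{\mathrm{poly}(L)}=2^{\mathrm{polylog}\,N}$. This proves the second claim. ∎

### Proof of Lemma 1

Let $r$ be the least integer with $\eta:=2^{-\kappa r}\le1/(8L)$, and let $\mathcal J:=\{(i,\dots,i):i\in[g]\}$. We write the elements of $U$ as $(i,z)$, and the columns of an array $w$ as $q_1,\dots,q_g\in E^r$.

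Assume that $\Gamma$ is a NO instance. Fix $\Lambda$ with $|\Lambda|\le|U|$, and let $\Lambda_u:=\{a:(u,a)\in\Lambda\}$. For $q\in E^r$, let $f_i(q)$ be the maximum, over the answers of the edge player to $q$, of the probability that the colors given to random endpoints $z$ form a tuple in $\Lambda_{(i,z)}$. Since columns are labeled separately,
$$\mathrm{agr}_\Lambda(w)=\frac1g\sum_if_i(q_i).$$

Call $\Lambda_u$ *short* if $|\Lambda_u|\le1/\eta$. At most an $\eta$ fraction of the lists are not short. For fixed $i$, let the edge player use the maximizing answers, and let the other player answer with a random element of $\Lambda_{(i,z)}$ whenever this list is nonempty. They win the $r$-fold game with probability at most $\eta^2$. Hence the edge player's colors lie in a short list with probability at most $\eta$. As $(i,z)$ is uniform on $U$ when $i$, $q$, and the endpoints are random, we get
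$$\frac1g\sum_i\mathbb E_qf_i(q)\le2\eta. \tag{7}$$

For constant $L$, let $g:=\lceil2L^2\ln(LM)\rceil$ and let $W$ contain all arrays. By Hoeffding's inequality, $\mathrm{agr}_\Lambda(w)$ exceeds $2\eta+1/(2L)\le1/L$ with probability at most $1/(LM)$.

For $L=L_N$, identify $E^r$ with the group $\mathbb Z_{|E|}^r$. Let $\ell:=\lceil r\log_2|E|\rceil=O(L)$, and fix a map $\iota:\{0,1\}^\ell\to E^r$ with fibers of size at most two. Apply Fact 2 with $\varepsilon=1/(2L)$ and $\delta=1/(LM)=2^{-\Theta(L)}$. For every seed and every $\sigma\in E^r$, put into $W$ the array with columns $\iota(Z_i)+\sigma$.

The shift $\sigma$ makes each column uniform, so this is a system, and it has the stated size. For fixed $\sigma$, the function $f_i(\iota(\cdot)+\sigma)$ has mean at most $2\,\mathbb E_qf_i(q)$. By (7) and Fact 2, all but a $\delta$ fraction of the seeds give $\mathrm{agr}_\Lambda(w)\le4\eta+\varepsilon\le1/L$. ∎

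### Proof of Lemma 2

Let $\chi$ be a proper 3-coloring of $\Gamma$. Given an $r\times g$ array $\sigma$ of permutations of $[3]$, let $\beta_\sigma(w)$ be the label that colors entry $(l,i)$ of $w$ according to $\sigma_{l,i}\circ\chi$. For every $w$, the map $\sigma\mapsto\beta_\sigma(w)$ is a bijection onto the labels of $w$.

In state $(w,\beta)$, announce the unique $\sigma$ with $\beta_\sigma(w)=\beta$. The resulting posterior is uniform on the $|W|$ states $(w,\beta_\sigma(w))$. For $u=(J,z)$, define $A(u):=(\sigma_{l,i_l}(\chi(z_l)))_{l\in[r]}$. Then $\pi_{w,u}(\beta_\sigma(w))=A(u)$ for all $w\sim u$. Each of the $L$ values of $j$ in (3) therefore contributes exactly $1/(L|W|)$ to $\xi^\top v_{u,\omega,A(u)}$. ∎

### Proof of Lemma 3

By biregularity, the quantity in the first claim equals
$$\mathbb E_w\Big[\mathbf 1\{h(w)\le M\}\sum_\beta|W|\,\xi(w,\beta)\Pr_{u\sim w}[(u,\pi_{w,u}(\beta))\in\Lambda]\Big].$$
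This is at most $\mathbb E_w[\mathbf 1\{h(w)\le M\}\,h(w)\,\mathrm{agr}_\Lambda(w)]$. By (2) and $\mathbb E_wh(w)=1$, the latter is at most $1/L+M/(LM)=2/L$.

For the second claim, put $y_t:=y_{u,a}(w_t)$, so that
$$Y_{u,\omega,a}=\sum_{j=1}^L2^{-j}\sum_{t=2^j}^{2^{j+1}-1}y_t.$$
Since $p\ge2^{L+1}$, the $w_t$ are pairwise independent for random $\omega$. Their common law is at most twice the uniform law on the neighbors of $u$. Let $y$ have the common law of the $y_t$.

Call a term at scale $j$ *large* if $y_t>\tau2^j$. The probability that some term is large is at most
$$\mathbb E\sum_j2^j\,\mathbf 1\{2^j<y/\tau\}\le\frac{2\,\mathbb Ey}{\tau}.$$

Let $Y'$ be the sum with the large terms removed. Splitting according to whether $h(w)\le M$, and using $\Pr_{w\sim u}[h(w)>M]\le\bar h_u/M$, we obtain
$$\mathbb EY'\le L\,\mathbb E\big[y\,\mathbf 1\{y\le\tau2^L\}\big]\le2L\Big(\bar y_{u,a}+\tau2^L\frac{\bar h_u}M\Big)\le\tau.$$
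By pairwise independence,
$$\mathrm{Var}\,Y'\le\mathbb E\Big[y^2\sum_j2^{-j}\,\mathbf 1\{2^j\ge y/\tau\}\Big]\le2\tau\,\mathbb Ey.$$
Chebyshev's inequality gives $\Pr[Y'>2\tau]\le2\,\mathbb Ey/\tau$. Altogether, $\Pr[Y_{u,\omega,a}>2\tau]\le4\,\mathbb Ey/\tau$. The claim follows from $\mathbb Ey\le2\,\mathbb E_{w\sim u}\,y_{u,a}(w)$. ∎

### Proof of Lemma 4

For each item $e$, let $R_e\subseteq R$ be a set of $\ell$ bidders attaining $\mathrm{top}_\ell(a_{ie}:i\in R)$. Let $I_{ie}$ indicate that $i\in R_e$ and $a_{ie}z_e\ge\tau$. For $i\in R_e$, since $q_ea_{ie}\le\tau$,
$$\mathbb EI_{ie}=\frac1p\Big\lfloor\frac{p\,q_ea_{ie}}\tau\Big\rfloor\in\Big[\frac{q_ea_{ie}}\tau-\frac1p,\ \frac{q_ea_{ie}}\tau\Big].$$
Put $S_i:=\sum_eI_{ie}$, $S:=\sum_iS_i$, and $Q:=\mathbb ES$. Then $\mathbb ES_i\le1$ and $Q\ge9\ell-\ell|\mathcal I|/p\ge8\ell$.

Pairwise independence gives $\mathbb ES_i^2\le\mathbb ES_i+(\mathbb ES_i)^2\le2\,\mathbb ES_i$. Each item contributes at most $\ell$ to $S$, so it also gives $\mathbb ES^2\le Q^2+\ell Q\le\frac98Q^2$.

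Let $F$ be the event that fewer than $\ell$ of the $S_i$ are positive. On $F$, the Cauchy–Schwarz inequality gives $S\le(\ell\sum_iS_i^2)^{1/2}$. By Jensen's inequality, $\mathbb E[S\mathbf 1_F]\le\sqrt{2\ell Q}\le Q/2$. Consequently,
$$\frac Q2\le\mathbb E[S\mathbf 1_{F^c}]\le\Big(\frac98Q^2\Pr[F^c]\Big)^{1/2},$$
and $\Pr[F^c]\ge2/9>1/5$. ∎

### Proof of Lemma 5

We first show that some optimal scheme uses only vectors with at most $m+2$ nonzero coordinates. Let $x\ne0$ be a vector of an optimal scheme. Consider the polytope of vectors $x'\ge0$ that have the same total mass as $x$ and satisfy $x'^\top v_i=x^\top v_i$ for the $\min\{m+1,n\}$ highest bidders under $x$. Its vertices have at most $m+2$ nonzero coordinates, and all its points satisfy $b_k(x')\ge b_k(x)$ for $k\in K$. Splitting $x$ according to a convex combination of vertices does not decrease the revenue.

Take such a scheme $(x_s)$. For each signal with positive revenue, let $X^*=Gx_s/\mathrm{Rev}(V,x_s)$ with probability $\mathrm{Rev}(V,x_s)/OPT$. Then $\mathbb EX^*\le\mu$, and $\mathrm{Rev}(V,X^*)=G$ always. In particular, $b_k(X^*)\le G/c_k$.

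For each $\theta$ with $X^*_\theta>0$, *select* the item $(\theta,h)$ with the least $h\ge X^*_\theta$. If there is none, select the item with the largest $h$. Let $q_e$ be the probability that $e$ is selected, and let $t_k:=\mathbb E\,b_k(X^*)$. At most $m+2$ items are selected, and each of them has $h\le\mu_\theta+2X^*_\theta$. This proves (4).

By the choice of $j^*$, a selected item $e=(\theta,h)$ satisfies $a^k_{ie}\ge\min\{X^*_\theta v_i(\theta),G/c_k\}$. Therefore, each of the $k$ highest bidders $i$ under $X^*$ has
$$\sum_{e\text{ selected}}a^k_{ie}\ge\min\{X^{*\top}v_i,\ G/c_k\}\ge b_k(X^*).$$
Summing over $k-|C|$ such bidders outside $C$ gives
$$\sum_{e\text{ selected}}\mathrm{top}_{k-|C|}(a^k_{ie}:i\notin C)\ge(k-|C|)\,b_k(X^*).$$
Taking expectations proves (5). ∎

### Proof of Theorem 2

Let $G_0:=\mathrm{Rev}(V,\mu)$. If $G_0=0$, then $OPT=0$ by monotonicity. Otherwise $G_0\le OPT\le m$. We try each of the polynomially many guesses $G=2^jG_0\le m$, for $j\ge0$, and return the best scheme found. Every attempt takes polynomial time, so it suffices to analyze a guess with $OPT/2<G\le OPT$.

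**Finding a point.** The number of items and the encoding length of every constraint are polynomial in the input size. Given a point $(q,t)$, put
$$\tau_k:=t_k/10,\qquad C_k:=\Big\{i:\sum_eq_ea^k_{ie}\ge\tau_k\Big\}.$$
Call the point *good* if it satisfies the bounds on the variables, constraints (4), and constraint (5) for each pair $(k,C_k)$ with $|C_k|<k$. In polynomial time, we can either verify that a point is good or find a constraint of $P(G)$ that it violates.

Run the ellipsoid method for the nonemptiness of $P(G)$ [Grötschel et al., 1988], stopping as soon as it queries a good point. Until then, all our answers are correct separation answers. By Lemma 5, the method cannot declare $P(G)$ empty. Every point of $P(G)$ is good, so we obtain a good point in polynomial time.

**Rounding.** Choose a prime $p\in[|\mathcal I|,2|\mathcal I|]$, let $z_e:=q_ep/\rho_e$, and define
$$\tilde z_e:=q_e+\min\{z_e,m+2\}\,\mathbf 1\Big\{z_e\ge\frac1{20m}\Big\},\qquad X_\theta:=\sum_hh\,\tilde z_{(\theta,h)}.$$
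Since $\Pr[z_e\ge z]\le q_e/z$ for all $z>0$,
$$\mathbb E\tilde z_e\le q_e+q_e+\int_{1/(20m)}^{m+2}\frac{q_e}z\,dz.$$
By (4), $\nu:=\max_\theta\mathbb EX_\theta/\mu_\theta$ is at most $3\big(2+\ln(20m(m+2))\big)$. We output the scheme given by (1), which has at most $p^2+1$ signals and is computed by enumerating $s\in\mathbb F_p^2$.

**Revenue.** Call $k\in K$ *relevant* if $c_kt_k\ge G/(2m)$. Since $|K|\le m$, the sum of $c_kt_k$ over relevant $k$ is at least $G/2$. We claim that every relevant $k$ satisfies $\Pr[b_k(X)\ge\tau_k]\ge1/5$.

We have $X^\top v_i\ge\sum_ea^k_{ie}\tilde z_e$ and $\tilde z_e\ge q_e$. Thus every $i\in C_k$ always has $X^\top v_i\ge\tau_k$, which proves the claim if $|C_k|\ge k$.

Otherwise, put $\ell:=k-|C_k|$ and $R:=\mathcal N\setminus C_k$. Obtain $a_{ie}$ from $a^k_{ie}$ by setting the entries below $\tau_k/(m+2)$ to zero. Since $\sum_eq_e\le m+2$, this decreases the left side of (5) by at most $\ell\tau_k$, leaving at least $9\ell\tau_k$. Hence Lemma 4 applies with $\tau=\tau_k$.

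Suppose that $a_{ie}z_e\ge\tau_k$. Because $a_{ie}\le G/c_k$ and $k$ is relevant, we have $z_e\ge c_k\tau_k/G\ge1/(20m)$. Because $a_{ie}\ne0$, we also have $(m+2)a_{ie}\ge\tau_k$. It follows that $a_{ie}\tilde z_e\ge\tau_k$. So, with probability at least $1/5$, another $\ell$ bidders reach $\tau_k$, and the claim follows.

We conclude that
$$\mathbb E\,\mathrm{Rev}(V,X)\ge\sum_{k\text{ relevant}}\frac{c_kt_k}{50}\ge\frac G{100}\ge\frac{OPT}{200}.$$
By (1), the scheme earns at least $OPT/(200\nu)$. ∎

### Proof of Theorem 3

For each state, every rank occurs for exactly $p$ signals, so (6) defines a signaling scheme. By homogeneity, its revenue is $\mathbb E\,\mathrm{Rev}(V,X)/H_p$, where $X_\theta:=\mu_\theta p/\rho_\theta(s)$ and $s$ is uniform. Notice that $X\ge\mu$.

Fix $V$, an optimal scheme $(x_\sigma)$ for $V$, and $k\in K$. Let $T:=\sum_\sigma b_k(x_\sigma)$. We show that $\mathbb E\,b_k(X)\ge T/45$, and may assume that $T>0$. Put $\tau:=T/9$ and $C:=\{i:\mu^\top v_i\ge\tau\}$.

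If $|C|\ge k$, then $b_k(X)\ge\tau$ always. Otherwise, let $\ell:=k-|C|$ and $R:=\mathcal N\setminus C$. Under each $x_\sigma$, at least $\ell$ of the $k$ highest bidders belong to $R$. Hence
$$\ell T\le\sum_\sigma\sum_\theta x_\sigma(\theta)\,\mathrm{top}_\ell(v_i(\theta):i\in R)=\sum_\theta\mu_\theta\,\mathrm{top}_\ell(v_i(\theta):i\in R).$$
Apply Lemma 4 with $q_\theta=\mu_\theta$ and $a_{i\theta}=v_i(\theta)$. With probability at least $1/5$, at least $\ell$ bidders in $R$ have $X^\top v_i\ge\tau$. The bidders in $C$ always do, so $\mathbb E\,b_k(X)\ge\tau/5=T/45$.

Multiplying by $c_k$ and summing over $k$ proves the first claim. The second follows by averaging over $V$, since the RV optimum is at most the expected KV optimum and $H_p\le1+\ln(2d)$. ∎

### Proof of Lemma 6

Let $r$ be the least integer with $\big((1+2^{-\kappa})/2\big)^r\le1/L$. Let $g$ be the least integer with
$$\delta:=2^{-\kappa rg/2}\le\frac1{8L^22^LN^{2r}},$$
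and put $\mathcal J:=[g]^r$. Since $r\log N=O(L)$, we have $rg=\Theta(L)$. For large $N$, this gives $g\le N$ and $|U|=(gN)^r\le N^{2r}\le2^{O(L)}$. In particular, $2\delta\le1/(LM)$.

**Few arrays have large agreement.** Assume that $\Gamma$ is a NO instance, and fix $A$. Let $B$ be the set of all arrays $w\in E^{[r]\times[g]}$ with $\mathrm{agr}_{\Lambda_A}(w)>1/L$. We claim that $B$ has density at most $\delta$.

Suppose not, and fix a maximizing label $\beta(w)$ for each $w\in B$. Choose a largest set $F$ of positions for which some $f\in E^F$ satisfies
$$\Pr_{w\in B}[w_F=f]\ge2^{\kappa|F|}|E|^{-|F|}.$$
The empty set qualifies. The left side is at most $|E|^{-|F|}/\delta$, so $|F|\le rg/2$. Let $B':=\{w\in B:w_F=f\}$. By maximality, for every set $S$ of positions disjoint from $F$ and every $q\in E^S$,
$$\Pr_{w\in B'}[w_S=q]\le2^{\kappa|S|}|E|^{-|S|}. \tag{8}$$

Fix $J$, and let $S$ consist of the positions $(l,i_l)$ outside $F$. Consider the following strategies for the $|S|$-fold game.

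- Given $q$, the edge player samples $w\in B'$ conditioned on $w_S=q$ and answers with $\beta(w)$ restricted to $S$. The answer is arbitrary if no such $w$ exists.
- The other player completes the received endpoints to a tuple $z$ by sampling endpoints of the fixed edges $f_{l,i_l}$, for $(l,i_l)\in F$. The answer is $A(J,z)$ restricted to $S$.

If $q$ is distributed as $w_S$ for random $w\in B'$, then $w$ is uniform on $B'$ and $u=(J,z)$ is a random neighbor of $w$ with the given $J$. The players win whenever $\pi_{w,u}(\beta(w))=A(u)$. By (8) and Fact 1, this event has probability at most $2^{\kappa|S|}4^{-\kappa|S|}=2^{-\kappa|S|}$.

Let $\varphi_l$ be the fraction of row $l$ that belongs to $F$. The average of the $\varphi_l$ is at most $1/2$. Averaging over $J$ and applying the AM–GM inequality,
$$\mathbb E_{w\in B'}\,\mathrm{agr}_{\Lambda_A}(w)\le\prod_{l=1}^r\big(\varphi_l+(1-\varphi_l)2^{-\kappa}\big)\le\Big(\frac{1+2^{-\kappa}}2\Big)^r\le\frac1L.$$
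This contradicts $B'\subseteq B$ and proves the claim.

**Subsampling.** Draw $T:=\lceil(r|U|+2)/\delta^2\rceil\le2^{O(L)}$ independent uniform arrays. Identify $E$ with $\mathbb Z_{|E|}$. For every sampled array and every $\sigma\in E^r$, put into $W$ the array obtained by adding $\sigma_l$ to all the entries of row $l$, for each $l$. The shifts make $W$ a system, and $|W|=T|E|^r\le2^{O(L)}$.

For fixed $A$, the fraction of $W$ lying in $B$ is an average of $T$ independent variables in $[0,1]$, each with mean at most $\delta$. By Hoeffding's inequality, it exceeds $2\delta$ with probability at most $e^{-2T\delta^2}\le e^{-2r|U|-4}$. A union bound over the $3^{r|U|}$ maps $A$ leaves a failure probability of at most $e^{-4}$. ∎

### Proof of Theorem 4

Take the system and the threshold $M$ of Lemma 6, with the states and vectors (3) of Section 3. There is one slot, with $\lambda_1=1$. There are $n=2\cdot3^r$ bidders, and bidder $i$ is assigned a tuple $a(i)\in[3]^r$, with each tuple used twice.

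To draw $V$, choose $u\in U$ and $\omega,\omega'\in\mathbb F_p^2$ independently, and give bidder $i$ the vector $v_{u,\,\omega+i\omega',\,a(i)}$. Since $n\le p$, the points $\omega+i\omega'$ are uniform and pairwise independent. We have $d=|W|6^{rg}=2^{\Theta(L)}$ and $n=\mathrm{poly}(L)$. The distribution is uniform on a list of $|U|p^4$ matrices, so the whole instance is built in time $2^{O(L)}=N^{O(\log\log N)}$.

**Completeness.** In a YES instance, use the scheme of Lemma 2. Under every posterior and every $V$, the two bidders with $a(i)=A(u)$ bid $1/|W|$. Hence $OPT\ge1/|W|$.

**Soundness.** In a NO instance, assume that the conclusion of Lemma 6 holds, and fix a posterior. Put $y^*_u:=\max_a\bar y_{u,a}$. Applying Lemma 3(1) to a map $A$ that attains these maxima gives $\mathbb E_uy^*_u\le2/L$. Since $\mathbb E_u\bar h_u=1$, every $u$ satisfies $\bar h_u\le|U|=M/(4L2^L)$.

Condition on $u$, and let $Y^{(2)}$ be the second largest rescaled bid. If $\bar h_u=0$, all bids are zero. Otherwise, put $\tau_u:=4Ly^*_u+16\bar h_u$. For $\tau\ge\tau_u$, Lemma 3(2) shows that the expected number of rescaled bids above $2\tau$ is at most $16\bar h_u/\tau$. A union bound over pairs of bidders, together with pairwise independence, gives
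$$\Pr[Y^{(2)}>2\tau\mid u]\le\frac12\Big(\frac{16\bar h_u}\tau\Big)^2.$$
Integrating,
$$\mathbb E[Y^{(2)}\mid u]=2\int_0^\infty\Pr[Y^{(2)}>2\tau\mid u]\,d\tau\le2\tau_u+\frac{(16\bar h_u)^2}{\tau_u}\le8Ly^*_u+48\bar h_u.$$
Averaging over $u$ gives $\mathbb EY^{(2)}\le64$. This holds for every posterior, so $OPT\le64/(L|W|)$.

Choose $c>0$ so that $c\log d<L/64$ on these instances. Run a $(c\log d)$-approximation, and accept if its scheme earns more than $64/(L|W|)$. This accepts YES instances with probability at least $2/3$ and NO instances with probability at most $0.1$. By Fact 1, it follows that $\mathsf{NP}\subseteq\mathsf{BPTIME}(N^{O(\log\log N)})$. ∎
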